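# Geometric Phases of All Loops in a Molecular Aharonov-Bohm System at Optimal Quantum Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real electronic wave function changes sign when the nuclei encircle a conical intersection, so each intersection acts on the nuclei like a tube of magnetic flux. Existing quantum algorithms measure this sign on one prescribed loop. We give an algorithm that determines it on all loops at once. For a twice differentiable Hamiltonian with a fixed number $d$ of nuclear coordinates, it returns a classical record that yields the geometric phase of every loop with gap at least $\Delta$. Given reference states for the two lowest levels, it uses $\tilde O(\sqrt k\,\Delta^{-1-d/4})$ calls to the time evolution, where $k$ balls of radius $\sqrt\Delta$ cover the region of smaller gap. We prove that this is optimal up to logarithms, even for Hamiltonians linear in the coordinates. For two coordinates and bounded $k$ the cost is $\tilde O(\Delta^{-3/2})$, and we prove that a single loop already costs as much, up to logarithms.

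## I. Introduction

A charge that circles a solenoid acquires a phase although it never enters the field [1]. Berry showed that a phase of the same geometric kind accompanies the slow cyclic transport of a nondegenerate eigenstate [2]. In a molecule the slow parameters are the nuclear coordinates $R$, and the transported state is the electronic ground state $\psi_0(R)$. Without spin-orbit coupling or magnetic fields, the electronic Hamiltonian $H(R)$ can be taken real.

Two levels of a real Hamiltonian generically meet when two conditions hold. The model of Herzberg and Longuet-Higgins [3] for such a conical intersection is

$$H=r\begin{bmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{bmatrix}.\tag{1}$$

Its eigenvectors rotate through $\phi/2$ and return with the opposite sign. In general, continuing a real ground state around a loop $\mathcal C$ on which it is nondegenerate gives

$$\psi_0\longrightarrow e^{i\Phi(\mathcal C)}\psi_0,\qquad \Phi(\mathcal C)\in\{0,\pi\}.\tag{2}$$

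This phase is unchanged by deformations of the loop, or of the real Hamiltonian, that keep the gap open. Mead and Truhlar absorbed it into a vector potential for the nuclear motion [4]. To fix that potential up to gauge, one must know $\Phi(\mathcal C)$ for every loop.

Malik *et al.* measured the sign for Eq. (1) with a probe qubit, using a circuit built from the known eigenvectors [5]. Later algorithms handle unknown eigenvectors by adiabatic evolution [6–8] or variational tracking [9], one loop at a time. For a gap $\Delta$, the runtime of Ref. [7] scales as $\Delta^{-3}$, and Ref. [8] cancels its leading errors. Deciding between $0$ and $\pi$ with a guiding state is BQP-complete [10]. If the phase is disregarded, a state can be carried along one smooth path at cost $\tilde O(\Delta^{-3/2})$ by combining Refs. [11,12]. The second of these bounds the path length through the curvature of the ground energy, an idea we also use.

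To survey a whole region, classical methods follow eigenvectors around many small loops [13,14]. A mesh that resolves a gap $\Delta$ through first-derivative bounds has spacing of order $\Delta$. On a quantum computer it costs $\tilde O(\Delta^{-1-d})$ in $d$ coordinates. For $d=2$ this is also the cost of the recent Chern-number algorithm of Ref. [15]. Grover search on the same mesh spends $\tilde O(\Delta^{-1-d/2})$ just to detect a small gap.

Here we obtain all the phases at cost $\tilde O(\sqrt k\,\Delta^{-1-d/4})$, where $k$ measures the size of the small-gap region, and we prove a matching lower bound. In the plane, with a bounded number of isolated cones, the two costs above are $\Delta^{-3}$ and $\Delta^{-2}$, while ours is $\Delta^{-3/2}$. The gain comes from searching over slopes of the potential energy surface instead of geometries, and then measuring overlaps on patches shaped by its curvature.

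## II. Methods

Fix $d\ge2$ and let $K=[0,1]^d$. Let $H(R)$ be a real symmetric matrix of any finite size, twice continuously differentiable on $K'=[-1,2]^d$. We choose the unit of energy so that

$$\|H\|,\ \|\partial_uH\|,\ \|\partial_u^2H\|\le1\tag{3}$$

for every unit direction $u$. The two lowest eigenvalues are $E_0\le E_1$, and $G=E_1-E_0$ is the gap. We take $\Delta$ below a small constant depending on $d$, and put $\eta=\Delta/200$. Let $k\ge1$ be the least number of balls of radius $\sqrt\Delta$ that cover $\{R\in K:G(R)<\Delta\}$. The algorithm is not told $k$.

The computer can apply controlled evolutions $e^{-iH(R)t}$ with $|t|\le1$, where $R$ is held in a quantum register. It also has controlled, invertible circuits that prepare a fixed number $q$ of real orthonormal reference states $t_a(R)$, for example electronic configurations. We assume that at each $R$ there are indices $a,b$ and orthonormal eigenvectors $\psi_0,\psi_1$ for $E_0,E_1$ with

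$$\big|\langle t_a|\psi_0\rangle\langle t_b|\psi_1\rangle-\langle t_a|\psi_1\rangle\langle t_b|\psi_0\rangle\big|\ge\gamma .\tag{4}$$

The number $\gamma$ is known, but the pair $a,b$ need not be. The cost is the number of calls to evolutions and reference circuits. Constants depend only on $d$ and $q$, and $\tilde O$ hides powers of $\log(1/\gamma\Delta)$.

We use three known routines. In each, reducing the error to $\vartheta$ multiplies the cost by a power of $\log(1/\vartheta)$.

- **(a)** Given a state with amplitude at least $\gamma$ in the lowest eigenspace of a Hamiltonian of bounded norm, the lowest eigenvalue can be estimated to $\pm\delta$ at cost $\tilde O(1/\gamma\delta)$. No gap is needed [16,17].
- **(b)** If the gap is at least $\delta$ and the ground energy is known to $\pm\delta/10$, the ground-state projector can be block-encoded at cost $\tilde O(1/\delta)$ [16,17].
- **(c)** Suppose a circuit $\mathcal U$ and a projector $\Pi$ satisfy $\Pi\,\mathcal U|0\rangle=a|\varphi\rangle$ with $a\ge a_0>0$. Then $\tilde O(1/a_0)$ uses of them prepare $|\varphi\rangle$, including its phase [18, Theorem 27]. If $a<a_0$, the part of the output in the range of $\Pi$ is still proportional to $|\varphi\rangle$.

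Routine (a), applied to $q^{-1/2}\sum_a|t_a\rangle|a\rangle$, gives $E_0$. On the antisymmetric subspace, $H\otimes I+I\otimes H$ has lowest eigenvalue $E_0+E_1$. By Eq. (4), a labelled superposition of the antisymmetrized pairs of references is a valid input for it. Thus $E_0$ and $G$ can both be estimated to $\pm\delta$ at cost $\tilde O(1/\gamma\delta)$.

We take $\vartheta$ to be a high power of $\gamma\Delta$. With measurements deferred, a routine that fails with probability $\vartheta$ is within $O(\sqrt\vartheta)$ in norm of one that never fails. These errors add to a negligible amount, so we treat all estimates as correct from now on.

The protocol rests on two convex functions,

$$f=|R|^2-E_0,\qquad f_2=|R|^2-E_0-E_1,\qquad G=2f-f_2-|R|^2.\tag{5}$$

By the variational principle, $f$ is the maximum over unit vectors $\varphi$ of $f_\varphi=|R|^2-\langle\varphi|H(R)|\varphi\rangle$. By Eq. (3), each $f_\varphi$ has second derivative at least $1$ in every direction. Likewise, $f_2$ is a maximum of convex functions over orthonormal pairs. On $K'$, both $f$ and $f_2$ have supporting planes with slopes in the closed ball $B$ of radius $L=4\sqrt d+2$.

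**Step 1: Locating the small gaps.** Take a grid of $J=\Theta(\Delta^{-d/2})$ slopes that comes within $\sqrt\eta$ of every point of $B$. For a slope $p$, let $R_p\in K$ be a point where $f(R)-p\cdot R$ is within $\eta$ of its minimum over $K$.

Such a point costs $\tilde O(1/\gamma\Delta)$. In one variable, estimate the function to $\pm\delta$ at the two trisection points of an interval, and discard the outer third next to the larger estimate. By convexity, this raises the minimum by at most $2\delta$. After $O(\log(1/\delta))$ repetitions the error is $O(\delta\log(1/\delta))$. Partial minimization preserves convexity, so the procedure can be nested $d$ times, with $\delta$ of order $\eta/\log^d(1/\eta)$.

Now let $z\in K$, let $\xi\in B$ be a supporting slope of $f_2$ at $z$, and put $p_z=z+\xi/2\in B$. Equation (5) gives

$$G(R)+|R-z|^2\le G(z)+2\big[f(R)-f(z)-p_z\cdot(R-z)\big].\tag{6}$$

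This is the descent inequality of difference-of-convex programming [19]. Let $p=p(z)$ be a grid slope within $\sqrt\eta$ of $p_z$. At $R=R_p$ the bracket is at most $\eta+\sqrt\eta\,|R_p-z|$. Using $2\sqrt\eta\,s\le2\eta+s^2/2$, we get

$$G(R_p)+\tfrac12|R_p-z|^2\le G(z)+4\eta .\tag{7}$$

Hence $G(z)\le\Delta/4$ implies $G(R_p)\le0.27\Delta$ and $|R_p-z|\le\sqrt\Delta$. A spacing of $\sqrt\eta$ suffices for accuracy $\eta$, as in Dudley's approximation of convex bodies [20].

We build a list of geometries, initially empty. A *trial* draws $p$ uniformly, computes $R_p$, and estimates $G(R_p)$ to $\pm\eta$. It is accepted if the estimate is at most $\Delta/2$ and $R_p$ is farther than $2\sqrt\Delta$ from the list. Listed points have $G<\Delta$ and no two share a covering ball, so there are at most $k$ of them.

Call $p$ *live* if $p=p(z)$ for some $z$ that has $G(z)\le\Delta/4$ and is farther than $3\sqrt\Delta$ from the list. By Eq. (7), a live slope is always accepted, and it stops being live once its $R_p$ is listed. As the list grows, neither the set of live slopes nor the acceptance probability $A$ can increase.

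We run rounds $j=0,1,\dots,\lceil\log_2J\rceil$. In round $j$, amplify the trial by (c) with $a_0^2=2^{-j}$, measure, and list the point if it is accepted. Repeat until the first rejection, or until there have been $r_j=\lceil6\cdot2^{-j}J\ln J\rceil$ acceptances.

A rejection shows that $A<2^{-j}$. If every round ends in a rejection, then finally $A<1/J$ and no slope is live. Otherwise, consider the first round that reaches $r_j$ acceptances. Throughout it $A\le2^{1-j}$, so each acceptance selects a given live slope with probability at least $2^{j-1}/J$. That slope survives $r_j$ acceptances with probability at most $J^{-3}$. By a union bound over slopes and rounds, no slope remains live, except with probability $O(J^{-2}\log J)$.

Round $j$ uses $\min(k+1,r_j)\,\tilde O(2^{j/2})$ trials. This is $\tilde O(\sqrt{kJ})$, since the minimum is at most $\sqrt{(k+1)r_j}$. Let $U$ be the closed set of points of $K$ within $3\sqrt\Delta$ of the list. At cost $\tilde O(\sqrt k\,\Delta^{-1-d/4}/\gamma)$ we have ensured that

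$$G>\Delta/4\quad\text{on }K\setminus U.\tag{8}$$

**Step 2: Regions of nearly constant ground state.** Inside $U$ the ground state may turn over distances as short as $\Delta$, so we need cells adapted to it. Put $f^*(p)=\max_{R\in K'}[p\cdot R-f(R)]$. Then

$$f(R)=\max_{p\in B}\,[p\cdot R-f^*(p)]\tag{9}$$

on $K'$, and we use this formula to extend $f$ to all $R$. For $R$ in the $\frac12$-neighbourhood $K^+$ of $K$, define

$$b(R,v)=f(R+v)+f(R-v)-2f(R),\qquad M(R)=\{v:b(R,v)\le\eta\}.$$

The function $b$ is convex and even in $v$, and vanishes at $v=0$. So $M(R)$ is convex and symmetric, and it contains the ball of radius $\eta/2L$. It is a functional form of a Macbeath region [21].

Let $\psi$ be a ground state at $R$, and let $\varepsilon(R')=\langle\psi|H(R')|\psi\rangle-E_0(R')\ge0$. Since $f=f_\psi+\varepsilon$ and $\varepsilon(R)=0$, we have $b(R,v)\ge|v|^2+\varepsilon(R+v)$ for $|v|\le\frac12$. As $M(R)$ is convex, it follows that

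$$v\in M(R)\ \Longrightarrow\ |v|\le\sqrt\eta\ \text{ and }\ \varepsilon(R+v)\le\eta.\tag{10}$$

Next we compare nearby regions. Let $g$ be $f$ minus a supporting plane at $R$, so that $0\le g\le\eta$ on $R+M(R)$. Take $v,w\in\frac12M(R)$. Then

$$b(R+v,w)\le g(R+v+w)+g(R+v-w)\le2\eta,$$

and halving $w$ gives $\frac14M(R)\subset M(R+v)$. Also $b(R+v,v)\le g(R+2v)\le\eta$. By Eq. (5) this implies $G(R)+G(R+2v)-2G(R+v)\le2\eta$, and so $G(R+v)\ge\frac12G(R)-\eta$.

If $v\in\frac18M(R)$, then $-v\in\frac12M(R+v)$, and the two points can exchange roles. Therefore, for $R'\in R+\frac18M(R)$,

$$\tfrac14M(R)\subset M(R')\subset4M(R),\tag{11}$$

$$G(R')\ge\tfrac12G(R)-\eta,\qquad G(R)\ge\tfrac12G(R')-\eta.\tag{12}$$

The regions cannot be small at many places:

$$\int_{K^+}\frac{dR}{(\operatorname{vol}M(R))^2}=O(\eta^{-d}).\tag{13}$$

We prove this with the logarithmic Laplace transform, a device taken from Klartag [22]. The function $D(p)=f(R)+f^*(p)-p\cdot R$ is convex on $B$, with minimum zero. Let $\bar p(R)$ and $\Sigma(R)$ be the mean and covariance of the density on $B$ proportional to $e^{-D/\eta}$. Then $\bar p$ is the gradient of $\eta\ln\int_Be^{[p\cdot R-f^*(p)]/\eta}dp$, whose Hessian $\Sigma/\eta$ is positive definite. So $\bar p$ is an injective map into $B$, and a change of variables gives

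$$\int_{K^+}\det(\Sigma/\eta)\,dR\le\operatorname{vol}B.\tag{14}$$

Every log-concave density with mean zero and identity covariance is bounded by $Ce^{-\alpha|x|}$, where $C,\alpha>0$ depend only on $d$ [23, Theorem 2(a)]. Its maximum is also bounded below, because the ball of radius $\sqrt{2d}$ carries at least half its mass. Our density divided by its maximum is $e^{-D/\eta}$. Hence, for a constant $\beta\ge1$,

$$D(p)/\eta\ge\alpha\,|\Sigma^{-1/2}(p-\bar p)|-\beta .$$

If $|\Sigma^{1/2}v|\le\alpha\eta$, Eq. (9) now gives

$$f(R\pm v)-f(R)\mp\bar p\cdot v=\max_{p\in B}\big[\pm(p-\bar p)\cdot v-D(p)\big]\le\beta\eta .$$

Adding the two signs gives $b(R,v)\le2\beta\eta$. Thus $M(R)$ contains the ellipsoid $|\Sigma^{1/2}v|\le\alpha\eta/2\beta$, and $(\operatorname{vol}M)^{-2}=O(\eta^{-d})\det(\Sigma/\eta)$. Together with Eq. (14), this proves Eq. (13).

**Step 3: Covering $U$ by patches.** At any $R$ we can find a polytope $X=\operatorname{conv}(\pm v_1,\dots,\pm v_d)$ with

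$$\tfrac1{12d}M(R)\subset X\subset M(R).\tag{15}$$

We use determinant doubling, as in the construction of barycentric spanners [24]. Start with coordinate vectors of length $\eta/2L$. Consider the $O(1)$ vectors $v=\sum c_iv_i$ with $2dc_i$ integer and $2\le\max|c_i|\le4$, and estimate $b(R,v)$ to $\pm\eta/4$ for each. If some estimate is at most $3\eta/4$, then that $v$ lies in $M(R)$. Substitute it for a $v_i$ with the largest $|c_i|$, and repeat. Each substitution at least doubles $\operatorname{vol}X$, so there are $O(\log(1/\eta))$ of them.

Suppose that at the end $M(R)$ contained a vector $w$ with $\max|c_i|=12$. Rounding the coefficients of $w/4$ gives a tested vector in $\frac14w+\frac14X\subset\frac12M(R)$. There $b\le\eta/2$, so the test would have passed. Hence all coefficients on $M(R)$ are below $12$ in modulus, which proves Eq. (15). The cost is $\tilde O(1/\gamma\Delta)$.

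Each $\frac1{16}X$ contains the ball of radius $\rho=\eta/(384dL)$. Take a lattice that comes within $\rho/2$ of every point, and go through its points within $\rho/2$ of $U$. Make such a point a new centre $R_j$, and compute its polytope $X_j$, unless it lies in $R_i+\frac1{16}X_i$ for an earlier centre. Only centres require quantum calls. The open *patches*

$$P_i=\operatorname{int}\big(R_i+\tfrac18X_i\big)$$

then cover $U$.

To count them, consider the cores $R_i+\sigma M(R_i)$ with $\sigma=1/(17\cdot192d)$. Suppose the cores of $i<j$ meet. Applying Eq. (11) at a common point gives $M(R_j)\subset16M(R_i)$. Then $R_j-R_i\in17\sigma M(R_i)\subset\frac1{16}X_i$, which contradicts the choice of $R_j$. So the cores are disjoint.

By Eq. (11), the integral of $1/\operatorname{vol}M$ over each core is at least $(\sigma/4)^d$. All cores lie within $4\sqrt\Delta$ of the list, in a set of volume $O(k\Delta^{d/2})$. The Cauchy–Schwarz inequality and Eq. (13) give

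$$\text{number of patches}=O\Big(\sqrt{k\Delta^{d/2}\cdot\Delta^{-d}}\Big)=O\big(\sqrt k\,\Delta^{-d/4}\big).\tag{16}$$

Arya, da Fonseca and Mount proved a square-root bound of this type for polytope approximation, using Mahler volumes [25].

Each patch meets only $O(1)$ others. Indeed, if $P_j$ meets $P_i$, then by Eq. (11) each of $M(R_i)$ and $M(R_j)$ lies in $16$ times the other. The core of $j$ then lies in $R_i+3M(R_i)$ and fills at least a fixed fraction of it. Since the cores are disjoint, there are $O(1)$ such $j$.

**Step 4: Measuring signs with a probe qubit.** Estimate each $G(R_i)$ to $\pm\eta$, and *retain* the patch if the estimate is at least $20\eta$. By Eq. (12), every patch containing a point with $G>\Delta/4=50\eta$ is retained. By the same equation, $G>8\eta$ throughout every retained patch.

At a retained centre, Eq. (4) shows that some reference has overlap at least $\gamma/\sqrt2$ in modulus with the ground state. Routine (b) and amplitude estimation [26] find one with overlap at least $\gamma/2$. Let $\varphi_i$ be the real ground state at $R_i$ whose overlap with this reference is positive. Routines (b) and (c) prepare $\varphi_i$, with this sign, at cost $\tilde O(1/\gamma\Delta)$.

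For $R\in P_i$, Eq. (10) gives

$$G(R)\big(1-\langle\varphi_i|\psi_0(R)\rangle^2\big)\le\eta .$$

Since $1/8<\sin^2(\pi/8)$, there is a continuous real ground state $\chi_i(R)$ on $P_i$ within angle $\pi/8$ of $\varphi_i$. If $\chi_i=s\chi_j$ at a point of $P_i\cap P_j$, then $\varphi_i$ is within angle $\pi/4$ of $s\varphi_j$. Consequently, on all of $P_i\cap P_j$,

$$\chi_i=s_{ij}\chi_j,\qquad s_{ij}=\operatorname{sgn}\langle\varphi_i|\varphi_j\rangle,\qquad|\langle\varphi_i|\varphi_j\rangle|>1/\sqrt2 .$$

We read $s_{ij}$ from a probe qubit, as in Ref. [5]. In the state

$$\tfrac1{\sqrt2}\big(|\varphi_i\rangle|0\rangle+|\varphi_j\rangle|1\rangle\big)$$

the probe has $\langle\sigma_x\rangle=\langle\varphi_i|\varphi_j\rangle$, so $O(\log(1/\Delta))$ shots suffice. We do this for every pair of retained patches that meet. A loop whose successive arcs lie in retained patches $i_1,\dots,i_l$ then has

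$$e^{i\Phi}=s_{i_1i_2}s_{i_2i_3}\cdots s_{i_li_1}.\tag{17}$$

**Step 5: Reading off an arbitrary loop.** The record consists of the list, the patches, their retention flags and the signs $s_{ij}$. The remaining work is classical.

Within $K$, let $V$ be the union of all patches, and let $O$ be the union of $K\setminus U$ and the retained patches. Both sets are relatively open, and together they cover $K$. The ground state is nondegenerate on $O$. By Eq. (8) and Step 4, $O\cap V$ is covered by retained patches, and $O$ contains every point with $G\ge\Delta$.

Let $\mathcal C$ be a loop in $K$ with $G\ge\Delta$. Deform it within $O$ to a nearby polygon. Span the polygon by a cone, and triangulate the cone so finely that each triangle lies in $O$ or in $V$. Remove the triangles that lie in $O$, and let $\mathcal C'$ be the boundary, modulo two, of those that remain.

Each edge of $\mathcal C'$ borders a remaining triangle, so it lies in $V$. It also belongs to $\mathcal C$ or to a removed triangle, so it lies in $O$. Hence $\mathcal C'$ is a union of closed polygons covered by retained patches.

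Choose a real ground state at each vertex in $O$. Continuation then assigns a sign to each edge in $O$, and the product of these signs around a removed triangle is $+1$. The products over $\mathcal C$ and $\mathcal C'$ are therefore equal. Thus $e^{i\Phi(\mathcal C)}$ is the product of Eq. (17) over the polygons of $\mathcal C'$, and it is $+1$ if $\mathcal C'$ is empty.

## III. Results

Steps 3 and 4 cost $\tilde O(1/\gamma\Delta)$ per patch. By Eq. (16), their total has the same order as the cost of Step 1. This proves our main statement.

**Result 1.** *Assume Eqs. (3) and (4). At cost*

$$\tilde O\big(\gamma^{-1}\sqrt k\;\Delta^{-1-d/4}\big),\tag{18}$$

*the protocol returns a classical record with $O(\sqrt k\,\Delta^{-d/4})$ entries. With probability at least $0.9$, this one record gives the correct phase for every loop in $K$ on which $G\ge\Delta$.*

The loops may have any length and may be chosen afterwards. The degeneracies need not be conical or isolated.

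For the lower bounds we allow any quantum algorithm that succeeds with probability $2/3$. We charge only the total evolution time $T$, and reference states are free. The hard Hamiltonians will be affine in $R$, as in linear vibronic coupling.

Take $d$ registers of $n$ qubits each, with

$$H_0(R)=-\frac1{4dn}\sum_{i=1}^d\sum_{l=1}^n\big(\sigma_x^{il}+R_i\sigma_z^{il}\big).$$

The ground state $|\omega_R\rangle$ is a product state with positive amplitudes, and the gap is at least $g_0=1/(2dn)$. In this state the commuting operators $\hat u_i=n^{-1}\sum_l\sigma_z^{il}$ have means $u_i(R)=R_i/\sqrt{1+R_i^2}$ and variances at most $1/n$. The map $u(R)$ is bi-Lipschitz from $K$ onto $[0,2^{-1/2}]^d$.

Divide this image into $N^d$ cubic cells, and put a hidden sign $x_e$ on each lattice edge. Call a cell *frustrated* if the signs around one of its square faces multiply to $-1$. For lattice vertices $\mu,\nu$, let $\bar x_{\mu\nu}$ be the product of the signs along a shortest lattice path, averaged over all such paths. Let $w_\mu(u)$ be the multilinear interpolation weights, which are nonnegative and sum to one. On $d$ further qubits define

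$$W_x(u)=-\sum_{\mu,\nu}\bar x_{\mu\nu}\,w_\mu(u)w_\nu(u)\,|\mu\bmod2\rangle\langle\nu\bmod2| .$$

Outside the image of $K$, use the value at the nearest point of the image. Then $\|W_x\|\le1$, and $W_x$ has Lipschitz constant $O(N)$.

On an unfrustrated cell, and on any single edge, there are vertex signs with $\bar x_{\mu\nu}=\epsilon_\mu\epsilon_\nu$. There

$$W_x=-|\zeta\rangle\langle\zeta|,\qquad|\zeta\rangle=\sum_\mu\epsilon_\mu w_\mu|\mu\bmod2\rangle,$$

with gap $\sum_\mu w_\mu^2\ge2^{-d}$. Along an edge $e$ from $\mu$ to $\nu$, the ground state passes from $|\mu\bmod2\rangle$ to $x_e|\nu\bmod2\rangle$. Now put

$$H_x(R)=H_0(R)+\lambda W_x(\hat u),\qquad\lambda=2^{-d-3}g_0 .\tag{19}$$

This Hamiltonian is real, affine in $R$, and satisfies Eq. (3). Take $N=\lfloor c_0\sqrt n\rfloor$ with $c_0$ a small constant. The variance and Lipschitz bounds then give

$$\big\|\langle\omega_R|W_x(\hat u)|\omega_R\rangle-W_x(u(R))\big\|\le2^{-d-3}.\tag{20}$$

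Measure energies from the ground energy of $H_0(R)$. Let $\Pi=|\omega_R\rangle\langle\omega_R|\otimes I$ and $\Pi^\perp=I-\Pi$. For any perturbation $Y$ with $\|Y\|\le\lambda$, the Cauchy–Schwarz inequality on the off-diagonal blocks gives

$$H_0+Y\ge\Pi Y\Pi-\frac{2\lambda^2}{g_0}\Pi+\Big(\frac{g_0}2-\lambda\Big)\Pi^\perp .$$

Here $g_0/2-\lambda\ge\lambda$. By the min-max principle, the two lowest eigenvalues of $H_0+Y$ lie below those of $\Pi Y\Pi$ on the range of $\Pi$ by between $0$ and $2^{-d-2}\lambda$. With Eq. (20), $H_x$ therefore has gap at least $2^{-d-1}\lambda$ on all edges and unfrustrated cells.

Choose the largest $n$ with $2^{-d-1}\lambda\ge\Delta$. Then $\lambda=\Theta(\Delta)$ and $N=\Theta(\Delta^{-1/2})$. The set where $G<\Delta$ is covered by $O(1)$ balls of radius $\sqrt\Delta$ per frustrated cell.

The same gap bound holds along the linear interpolation from $W_x(\hat u)$ to $W_x(u(R))$. At the latter end, the ground state is $|\omega_R\rangle$ times that of $W_x(u(R))$. Every lattice loop therefore has

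$$e^{i\Phi(\mathcal C)}=\prod_{e\in\mathcal C}x_e .\tag{21}$$

As references we take the $2^d$ states $|\omega_R\rangle|a\rangle$ with $a\in\{0,1\}^d$, which do not depend on $x$. A unit vector in the span of $\psi_0,\psi_1$ has energy at most $\lambda$, and so $\langle\Pi^\perp\rangle\le2\lambda/g_0\le1/16$. The Gram determinant of $\Pi\psi_0,\Pi\psi_1$ thus exceeds $1/2$. By the Cauchy–Binet formula, Eq. (4) holds with $\gamma=2^{-d}$.

We now apply the adversary method [27]. Let $\Psi_x$ be the state of the algorithm on input $x$, with measurements deferred. Let $\Pi_c$ project on the values of $\hat u$ assigned to cell $c$, with ties broken in a fixed way. Put $a_{xc}=\|\Pi_c\Psi_x\|$, so that $\sum_ca_{xc}^2=1$.

The difference $H_x-H_y$ does not depend on $R$, commutes with every $\Pi_c$, and has norm at most $2\lambda$. It vanishes on cells where $x$ and $y$ agree. Other gates preserve overlaps, while during an evolution

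$$\Big|\frac{d}{dt}\langle\Psi_x|\Psi_y\rangle\Big|\le2\lambda\sum_{c\,:\,x\ne y\text{ on }c}a_{xc}a_{yc}.\tag{22}$$

The overlap starts at $1$. If $x$ and $y$ require different outputs, its modulus must end at or below $2\sqrt2/3$. So if the sum in Eq. (22) always has mean at most $\theta$ over some distribution of such pairs, then $T=\Omega(1/\lambda\theta)$.

**Result 2.** *For each $d\ge2$ there is a constant $k_0$ with the following property. For $k_0\le k\le\Delta^{-d/2}$, any algorithm that produces a record of all these phases, whenever the covering number is at most $k$, needs $T=\Omega(\sqrt k\,\Delta^{-1-d/4})$. This holds for affine Hamiltonians and constant $\gamma$.*

*Proof.* Select $m=\Theta(N^d)$ edges, no two in a common cell. Choose an integer $\kappa=\Theta(k)$ with $1\le\kappa\le m/2$, small enough that $\kappa$ negative edges give covering number at most $k$.

Let $x$ be negative on a uniformly random set of $\kappa-1$ selected edges, and positive on all other edges. Obtain $y$ by making one more random selected edge $e$ negative. By Eq. (21), a lattice square containing $e$ has different phases for $x$ and $y$, and its gap is at least $\Delta$ for both. So no record is correct for both inputs.

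Given $x$, the edge $e$ is uniform among $m-\kappa+1$ choices. Given $y$, it is uniform among $\kappa$ choices. By the Cauchy–Schwarz inequality,

$$\mathbb E\sum_{c\ni e}a_{xc}a_{yc}\le\Big(\mathbb E\sum_{c\ni e}a_{xc}^2\Big)^{1/2}\Big(\mathbb E\sum_{c\ni e}a_{yc}^2\Big)^{1/2}\le\frac1{\sqrt{(m-\kappa+1)\kappa}} .$$

Hence $T=\Omega(\sqrt{\kappa m}/\lambda)=\Omega(\sqrt k\,\Delta^{-1-d/4})$. ∎

**Result 3.** *For $d=2$, finding the phase of the single loop $\partial K$, with $G\ge\Delta$ on it, needs $T=\Omega\big(\Delta^{-3/2}/\sqrt{\log(1/\Delta)}\big)$. This holds for affine Hamiltonians, constant $\gamma$ and $k=O(1)$.*

*Proof.* Let $x$ be uniform among the sign patterns with no frustrated cell. Independently, choose a uniform cell $z$ and a ray from its centre in a uniform direction. Obtain $y$ by flipping every edge that the ray crosses. Almost surely the ray crosses one edge of $z$, and zero or two edges of every other cell. So $z$ is the only frustrated cell of $y$. Both inputs have $k=O(1)$, and by Eq. (21) their phases on $\partial K$ differ.

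Let $I_c$ indicate that the ray meets cell $c$. The inputs differ only on such cells. Put $\theta_{zc}=\mathbb E[I_c\mid z]$. The angle subtended by $c$ gives $\theta_{zc}=O(1/(1+|z-c|))$, with distance in lattice units. Hence $\sum_z\theta_{zc}^2=O(\log N)$. By the Cauchy–Schwarz inequality,

$$\mathbb E\sum_cI_ca_{xc}a_{yc}\le\Big(\mathbb E\sum_cI_c\,\theta_{zc}\,a_{xc}^2\Big)^{1/2}\Big(\mathbb E\sum_c\frac{I_c}{\theta_{zc}}\,a_{yc}^2\Big)^{1/2}.$$

Since $x$ is independent of $z$ and of the ray, the first expectation is at most $\max_cN^{-2}\sum_z\theta_{zc}^2=O(N^{-2}\log N)$.

Given $z$ and the ray, $y$ is uniform among the patterns frustrated only at $z$. So, given $z$, it is independent of the ray, and the second expectation equals $1$. Hence $T=\Omega\big(N/(\lambda\sqrt{\log N})\big)$, which is the stated bound. ∎

## IV. Discussion

Results 1 and 2 fix the worst-case cost of determining the molecular Aharonov-Bohm flux pattern at $\sqrt k\,\Delta^{-1-d/4}$, up to logarithms. In a plane with finitely many cones of nonzero slope, $k$ is the number of cones once $\Delta$ is small. Result 3 shows that in the plane, for bounded $k$, learning every phase costs only logarithmic factors more than learning one.

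Step 1 is also a test for degeneracy. Its list is empty if $G\ge\Delta$ throughout $K$, and nonempty if $G\le\Delta/4$ anywhere. It therefore detects pairs of cones and glancing intersections, which can give zero phase on an enclosing loop.

The assumptions differ from those of earlier work. We need references for the two lowest states throughout the region, whereas Refs. [7,15] need a ground state at only one geometry. We also rely on the second-derivative bound in Eq. (3). The optimality result of Ref. [15] concerns a different invariant and is expressed through first derivatives, so there is no conflict with Eq. (18).

Our constants grow at least exponentially with $d$, so the method suits a few active modes. The lower bounds concern algorithms that access $H$ through its time evolution, and the Hamiltonians of Eq. (19) are models rather than Coulomb Hamiltonians. We have not shown that the dependence on $\gamma$ is optimal. All results are analytical, and no simulation or hardware run is reported. It remains open whether Eq. (18) can be reached with references for the ground state alone.
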